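\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\Proof{\noindent{\it Proof -- }}
\def\qed{\hfill$\blacksquare$\bigskip}
\def\FQSym{{\bf FQSym}}
\def\G{{\bf G}}
\def\cstd{{\bf Std}}
\def\V{{\mathcal V}}
\def\D{{\mathcal D}}
\def\<{\langle}
\def\>{\rangle}

\title{Snakes and telescoping sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Josuat-Verg\`es, Novelli and Thibon lifted $\cos z-\sin z$ to the algebra of
signed permutations, and proved that the inverse of their series is the sum of
all valley-signed permutations. We obtain this theorem, together with its type
$D$ companion, from one telescoping identity, which is checked by looking at
three consecutive letters. An explicit bijection provides the link with snakes.
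We also give a short proof of Springer's theorem on the largest descent classes
of a finite Coxeter group.
\end{abstract}

\maketitle

\section{Introduction}

The largest descent classes of the symmetric group consist of alternating
permutations, whose exponential generating function is $\sec z+\tan z$.
Springer~\cite{Springer} found the largest classes of the other finite Coxeter
groups, and Arnol'd~\cite{Arnold} named their elements snakes. In type $B$, they
are counted by
\begin{equation}
\frac1{\cos z-\sin z}
=1+z+3\frac{z^2}{2!}+11\frac{z^3}{3!}+57\frac{z^4}{4!}+\cdots
\end{equation}

Josuat-Verg\`es, Novelli and Thibon~\cite{JNT} explained the positivity of this
expansion by a noncommutative identity. They wrote down a series $U$ of signed
permutations lifting $\cos z-\sin z$, and showed that $U^{-1}$ is the sum of an
explicit family, the valley-signed permutations
\cite[Theorem~6.2]{JNT}.\footnote{Numbers and comments refer to the arXiv
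version of~\cite{JNT}.} This family has since been considered in connection
with Arnol'd's triangles~\cite{EF,EK}.

The only proofs of the identity that we know of are the two given
in~\cite{JNT}. Both introduce lifts $V$ and $W$ of the secant and the tangent,
compute $V^{-1}$ and $WV^{-1}$ by a signed version of the noncommutative Andr\'e
theorem, and deduce that $U^{-1}=V(1-W)^{-1}$. The geometric series is then
expanded, by a unique factorization argument in one proof and by tilings of
ribbons in the other. The type $D$ result \cite[Theorem~6.6]{JNT} needs a
further cancellation argument.

Our purpose is to show that all these steps can be replaced by a single one.
Multiply the sum of the valley-signed permutations by the basis element of degree
$k$ occurring in $U$. The product splits into two pieces $T_k+T_{k+2}$, so that
the alternating sum collapses. The same two-term identity settles type $D$.

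Cancellations of this kind are classical. They underlie the ribbon expansion of
the noncommutative secant~\cite{NCSF1}, and the reciprocity theorem for words
with forbidden adjacent pairs, due to Fr\"oberg~\cite{Fr},
Carlitz, Scoville and Vaughan~\cite{CSV}, and Gessel~\cite{Ge}. The point here is
that the mechanism applies to $U$ as it stands. None of these results is assumed.

We first recall the product of signed permutations, then prove the identities
and describe the bijection with snakes. The last section, which can be read
independently, deals with Springer's theorem, on which the uniform definition of
snakes rests. The geometric argument proposed for it in~\cite{JNT} has a gap, and
we replace it by a shorter one.

\section{Signed permutations and snakes}

\subsection{Free quasi-symmetric functions of level 2}

A \emph{signed word} is here a finite sequence of nonzero integers with distinct
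absolute values. We write $\bar a$ for $-a$, and say that negative letters are
\emph{barred}. Replacing the absolute values in a signed word $w$ of length $n$ by
their ranks, and keeping the bars in place, gives a signed permutation
$\cstd(w)\in B_n$. For example, $\cstd(5\bar72)=2\bar31$.

The algebra $\FQSym^{(2)}$ has a basis $\G_\pi$ indexed by all signed
permutations, with the product
\begin{equation}
\label{prod}
\G_\alpha\G_\beta
=\sum_{\substack{\pi=uv\\ \cstd(u)=\alpha,\ \cstd(v)=\beta}}\G_\pi .
\end{equation}
We allow infinite sums, so that any series with constant term $1$ is invertible.
Counting the terms of~\eqref{prod} shows that $\phi:\G_\pi\mapsto z^n/n!$, for
$\pi\in B_n$, is a morphism of algebras. A \emph{lift} of a power series is a
preimage under $\phi$.

\subsection{Snakes of types $B$ and $D$}
\label{snakes}

Call $\rho\in B_n$ \emph{alternating} if $\rho_1>\rho_2<\rho_3>\cdots$. (The
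opposite convention, used in~\cite{JNT}, is obtained by changing all signs.) An
alternating $\rho$ is a \emph{snake of type $B$} if $\rho_1>0$. It is a
\emph{snake of type $D$} if it has an even number of bars and, when $n\ge2$,
$\rho_1+\rho_2<0$.

In type $D$, the two inequalities involving $\rho_1$ amount to
$\rho_2<-|\rho_1|$, and the sign of $\rho_1$ is dictated by parity. Replacing
$\rho_1$ by $-|\rho_1|$ therefore identifies the snakes of type $D$ with the
alternating signed permutations whose first letter is barred.

\section{The inverse of a lift of $\cos z-\sin z$}

\subsection{Valley-signed permutations}

\begin{definition}
Let $w$ be a signed word of length $n$, and put $|w_0|=\infty$. A \emph{valley}
of $w$ is a position $1\le j<n$ such that $|w_{j-1}|>|w_j|<|w_{j+1}|$. A
\emph{defect} is a barred position $i$ such that $i-1$ is not a valley. The
elements of $B_n$ without defect are called \emph{valley-signed}, and form the set
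$\V_n$.
\end{definition}

This agrees with \cite[Definition~6.1]{JNT}. It is also required there that the
letter preceding a barred letter be positive, but this is automatic, as two
valleys are never adjacent.

\medskip
{\scriptsize
The sets $\V_1$, $\V_2$ and $\V_3$ are
\begin{equation}
1,\qquad 12,\ 1\bar2,\ 21,\qquad
123,\ 1\bar23,\ 132,\ 1\bar32,\ 213,\ 21\bar3,\ 231,\ 2\bar31,\ 312,\ 31\bar2,\ 321.
\end{equation}
}

Let $e_1=1$, $e_2=1\bar2$, and let $e_{k+2}$ be $e_k$ followed by the two letters
$k+1$ and $\overline{k+2}$. The series
\begin{align}
O&=\sum_{m\ge0}(-1)^m\G_{e_{2m+1}}
  =\G_1-\G_{12\bar3}+\G_{12\bar34\bar5}-\cdots,\\
E&=\sum_{m\ge0}(-1)^m\G_{e_{2m+2}}
  =\G_{1\bar2}-\G_{1\bar23\bar4}+\G_{1\bar23\bar45\bar6}-\cdots
\end{align}
lift $\sin z$ and $1-\cos z$. The series $U$ of~\cite{JNT} is $U=1-O-E$, which
thus lifts $\cos z-\sin z$.

\begin{theorem}[\cite{JNT}, Thm.~6.2]
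\label{main}
The inverse of $U$ is
\begin{equation}
F:=\sum_{n\ge0}\sum_{\pi\in\V_n}\G_\pi .
\end{equation}
Moreover, $\V_n$ is in bijection with the snakes of type $B_n$.
\end{theorem}

The identity comes from the lemma below, and the bijection is given in
Section~\ref{bij}.

\subsection{A telescoping identity}

Say that $\pi$ \emph{starts with} $e_k$ if it has at least $k$ letters and
$\cstd(\pi_1\cdots\pi_k)=e_k$. For $k\ge1$, let $T_k$ be the sum of the $\G_\pi$
such that $\pi$ starts with $e_k$, has no bar at position $k+1$, and has no defect
after position $k$. (Positions beyond the end of $\pi$ carry no bar.) Sorting the
nonempty valley-signed permutations according to whether position $2$ is barred,
we get
\begin{equation}
\label{F}
F=1+T_1+T_2 .
\end{equation}

\begin{lemma}
\label{key}
For all $k\ge1$, we have $\G_{e_k}F=T_k+T_{k+2}$.
\end{lemma}

\Proof
By~\eqref{prod}, $\G_{e_k}F$ is the sum, without multiplicities, of the $\G_\pi$
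such that $\pi$ starts with $e_k$ and the word $\pi_{k+1}\pi_{k+2}\cdots$ has no
defect. The latter condition means that
\begin{itemize}
\item[(a)] there is no bar at $k+1$,
\item[(b)] if there is a bar at $k+2$, then $|\pi_{k+1}|<|\pi_{k+2}|$,
\item[(c)] $\pi$ has no defect after $k+2$.
\end{itemize}
If $k+2$ is not a defect of $\pi$, then (b) is automatic, and we obtain exactly
the terms of $T_k$.

If $k+2$ is a defect, it is barred and $k+1$ is not a valley, so that (b) forces
$|\pi_k|<|\pi_{k+1}|<|\pi_{k+2}|$. With (a), this says that $\pi$ starts with
$e_{k+2}$. As $k+2$ is not a valley, (c) forbids a bar at $k+3$, and $\G_\pi$ is a
term of $T_{k+2}$. Conversely, each term of $T_{k+2}$ starts with $e_k$, satisfies
(a), (b), (c), and has a defect at $k+2$.
\qed

Taking alternating sums over odd $k$ and over even $k$ gives
\begin{equation}
\label{tel}
\begin{split}
OF&=(T_1+T_3)-(T_3+T_5)+\cdots=T_1,\\
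EF&=(T_2+T_4)-(T_4+T_6)+\cdots=T_2,
\end{split}
\end{equation}
where the sums are finite in each degree. By~\eqref{F}, $UF=F-T_1-T_2=1$. This
proves the identity of Theorem~\ref{main}.

\medskip
{\scriptsize
For example, the terms of degree $3$ of $\G_1F$ are indexed by
\begin{equation}
123,\ 132,\ 213,\ 21\bar3,\ 231,\ 312,\ 31\bar2,\ 321
\qquad\text{and}\qquad 12\bar3 .
\end{equation}
The first eight belong to $T_1$, and the last one to $T_3$.\par
}

\subsection{The series of type $D$}

Let $\varepsilon_i$ be the linear operator which changes the sign of the $i$th
letter. The lift of $\cos z+\sin z-1$ chosen in~\cite{JNT} is
\begin{equation}
Z=\varepsilon_1(O-\varepsilon_2E)
 =\G_{\bar1}-\G_{\bar12}-\G_{\bar12\bar3}+\G_{\bar123\bar4}
  +\G_{\bar12\bar34\bar5}-\cdots
\end{equation}
For $n\ge1$, take the elements of $\V_n$ for which position $1$ is not a valley,
and bar their first letter. We denote the resulting set by $\V'_n$.

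\begin{theorem}[\cite{JNT}, Thm.~6.6, in explicit form]
\label{typeD}
We have
\begin{equation}
ZU^{-1}=\sum_{n\ge1}\sum_{\pi\in\V'_n}\G_\pi ,\qquad
(1+Z)U^{-1}=1+\sum_{n\ge1}\ \sum_{\pi\in\V_n\sqcup\V'_n}\G_\pi .
\end{equation}
Both sums are multiplicity free. Their terms are in bijection with the snakes of
type $D$ and with the alternating signed permutations, respectively.
\end{theorem}

\Proof
By~\eqref{prod}, $\varepsilon_i(\G_\alpha)F=\varepsilon_i(\G_\alpha F)$ whenever
$\alpha$ has at least $i$ letters. Hence~\eqref{tel} yields
$ZF=\varepsilon_1(T_1-\varepsilon_2T_2)$. Valleys do not depend on the bars, so
$\varepsilon_2T_2$ consists of the terms of $T_1$ for which $1$ is a valley. This
gives the first formula. The second follows by adding $F$, the sets $\V_n$ and
$\V'_n$ being distinguished by the sign of the first letter. The bijections are
those of Proposition~\ref{propbij}.
\qed

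\subsection{A bijection with snakes}
\label{bij}

Arnol'd~\cite{Arnold} determined which signs can be put on a given permutation so
as to obtain a snake (see also \cite[Section~3.1]{JV}). The following map is based
on his observation, which we prove along the way.

Let $\pi\in\V_n\sqcup\V'_n$, and cut $\sigma=|\pi|$ into maximal increasing runs.
Slide each bar to the end of its run, call $\eta_1,\dots,\eta_n\in\{\pm1\}$ the new
signs, and set
\begin{equation}
\label{rho}
\rho_i=(-1)^{i-1}\eta_i\,(n+1-\sigma_i).
\end{equation}
For example, $1\bar342\bar5$ becomes $13\bar42\bar5$, and then
$\rho=5\bar3\bar2\bar4\bar1$.

\begin{proposition}
\label{propbij}
The map $\pi\mapsto\rho$ is a bijection from $\V_n\sqcup\V'_n$ onto the alternating
elements of $B_n$. It sends $\V_n$ onto the snakes of type $B$, and $\V'_n$ onto
the snakes of type $D$, identified as in Section~\ref{snakes}.
\end{proposition}

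\Proof
Fix $\sigma$, and call a position a \emph{peak} if its letter exceeds all its
neighbours in $\sigma$. The positions of $\pi$ which may be barred, independently
of one another, are the second positions of the runs of length at least $2$,
together with position $1$ if it forms a run by itself. The ends of these runs are
exactly the peaks. So sliding produces, once each, all sign vectors $\eta$ equal
to $1$ outside the peaks.

Now let $\eta$ be arbitrary in~\eqref{rho}. Of two adjacent positions, let $j$ be
the one where $\sigma$ is smaller, so that $|\rho|$ is larger. The inequality
required between these positions in $\rho_1>\rho_2<\cdots$ holds iff $\rho_j$ has
the sign $(-1)^{j-1}$, that is, iff $\eta_j=1$. Thus $\rho$ is alternating iff
$\eta$ equals $1$ outside the peaks. Finally, $\rho_1$ has the sign of $\pi_1$.
\qed

\section{Snakes of an arbitrary finite Coxeter group}

\subsection{Springer's theorem}

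Let $(W,S)$ be a finite irreducible Coxeter system, with length function $\ell$.
For $J\subseteq S$, the descent class $\D_J$ is the set of $w\in W$ such that
$\{s\in S:\ell(ws)<\ell(w)\}=J$.

\begin{theorem}[Springer \cite{Springer}; \cite{JNT}, Thm.~3.2]
\label{springer}
The cardinality of $\D_J$ is maximal if and only if every edge of the Coxeter
graph has exactly one end in $J$. There are two such sets $J$, and they are
complementary.
\end{theorem}

Following~\cite{JNT}, we view descent classes as cones, and modify $J$ on one side
of an edge, as Springer did. The cones are compared by means of the next lemma.
For a basis $\beta=(\beta_s)_{s\in S}$ of a Euclidean space, put
\begin{equation}
C(\beta)=\{v:\<v,\beta_s\>>0\text{ for all }s\in S\},
\end{equation}
and let $\mu(\beta)$ be the proportion of the unit ball lying in $C(\beta)$.

\begin{lemma}
\label{cone}
Suppose that two bases $\beta$ and $\beta'$ have the same Gram matrix, except that
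$\<\beta_x,\beta_y\><\<\beta'_x,\beta'_y\>$ for one pair $x\ne y$. Then
$\mu(\beta)<\mu(\beta')$.
\end{lemma}

This monotonicity is well known: it follows from Schl\"afli's differential
formula, and is a strict form of a case of Slepian's inequality~\cite{Sl} (see
\cite{Ch,Gr} for geometric treatments). We prove it directly, by the standard
device of comparing each point with its mirror image.

\medskip
\Proof
After an isometry, we may assume that $\beta'_s=\beta_s$ for $s\ne y$, and that
$\beta_y$ and $\beta'_y$ lie on opposite sides of the hyperplane $H$ spanned by
these vectors. Let $\delta=\beta'_y-\beta_y$. The reflection $r$ in $\delta^\perp$
exchanges $\beta_y$ with $\beta'_y$ and fixes $\beta_s$ for $s\ne x,y$. Since
$\<\delta,\beta_x\>>0$, and $rv-v$ is a positive multiple of $\delta$ when
$\<v,\delta\><0$,
\begin{equation}
\label{gain}
\<v,\beta_y\>>0>\<v,\beta'_y\>\quad\Longrightarrow\quad
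\<rv,\beta_x\>>\<v,\beta_x\>.
\end{equation}
Let $K$ be the set of $v$ satisfying the hypothesis of~\eqref{gain} and
$\<v,\beta_s\>>0$ for $s\ne x,y$. Up to sets of measure zero,
\begin{equation}
\begin{split}
C(\beta)\setminus C(\beta')&=\{v\in K:\<v,\beta_x\>>0\},\\
r\bigl(C(\beta')\setminus C(\beta)\bigr)&=\{v\in K:\<rv,\beta_x\>>0\}.
\end{split}
\end{equation}
By~\eqref{gain}, the first set is contained in the second, so
$\mu(\beta)\le\mu(\beta')$.

A normal vector $\omega$ to $H$ on the side of $\beta_y$ satisfies the hypothesis
of~\eqref{gain}, whence $\<r\omega,\beta_x\>>0$. Move $\omega$ slightly, so that
its scalar product with $\beta_x$ becomes negative and those with the $\beta_s$,
$s\ne x,y$, become positive. A neighbourhood of the new point lies in the second
set and misses the first, so the inequality is strict.
\qed

\noindent{\it Proof of Theorem~\ref{springer} -- }
We use the following standard facts~\cite{Hum}. The Coxeter graph is a tree. The
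simple roots $\alpha_s$ form a basis, and for $s\neq t$, $\<\alpha_s,\alpha_t\>$ is
negative if $s$ and $t$ are adjacent and zero otherwise. The chambers are
congruent, and can be labelled by $W$ so that $\<\cdot,\alpha_s\>$ is positive on
the chamber of $w$ if $s$ is a descent of $w$, and negative if not.

Put $\beta_s=\alpha_s$ for $s\in J$, and $\beta_s=-\alpha_s$ otherwise. Then
$\#\D_J=\mu(\beta)\,\#W$. Suppose that an edge $xy$ has both ends in $J$ or both
ends outside $J$, so that $\<\beta_x,\beta_y\><0$. Delete this edge, and change
$\beta_s$ into $-\beta_s$ on the component of $y$. We get the basis attached to
another subset $J'$, and the only change in the Gram matrix is the sign of
$\<\beta_x,\beta_y\>$. By Lemma~\ref{cone}, $\#\D_J<\#\D_{J'}$.

The maximum can thus occur only at the two colour classes of the tree. Their cones
are opposite, so both attain it.
\qed

\subsection{A remark on the earlier argument}

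In \cite[proof of Lemma~3.4]{JNT}, it is claimed that the orthogonal symmetry
through the span of the roots of one component $S_1$ sends the whole closed cone of
$J$ into that of $J'$. This fails in type $A_3$ for $J=\{1\}$, $S_1=\{1,2\}$ and
$J'=\{1,3\}$. In the usual coordinates, the two cones are
\begin{equation}
v_1\ge v_2\le v_3\le v_4\qquad\text{and}\qquad v_1\ge v_2\le v_3\ge v_4 .
\end{equation}
The vector $3\alpha_1+\alpha_2=(3,-2,-1,0)$ is fixed by the symmetry, and belongs
to the first cone only. The proof of Lemma~\ref{cone} avoids the problem by leaving
the common part of the two cones in place and reflecting only the rest.

\end{document}
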